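# The Impacts of Dimensionality and Scale on the Power of Nondeterminism in the abstract Tile Assembly Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A system in the abstract Tile Assembly Model (aTAM) may guarantee the shape that it builds, or the pattern that it paints, while leaving to chance which tile types go where. We study whether the same product can always be obtained from a *directed* system, one with a single terminal assembly. Earlier work showed that some planar shapes cannot be so obtained exactly (SODA 2011), and left the question open for patterns. It also showed that the nondeterminism needed for universal simulation in the plane (FOCS 2016) disappears in three dimensions (SODA 2020).

We prove three results. First, in every dimension $d\ge2$ there is a pattern which self-assembles, but not in any directed system. This answers the 2011 question for infinite patterns. Second, for $d\ge3$ every system can be determinized, at a scale factor depending only on $d$, if scaffolding may grow outside the product. Up to scale, the patterns that self-assemble are therefore exactly those drawn by Turing machines that visit each cell a bounded number of times. Third, the scaffolding cannot be avoided. There is a 3D shape which strictly self-assembles, but which no directed system builds at any scale, at any temperature, in any dimension, or with any bounded amount of fuzz. Nondeterminism is thus a resource of self-assembly for reasons unrelated to planarity or to any definition of simulation.

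## 1 Introduction

In tile self-assembly, no one controls the order of events. Tiles attach wherever their glues allow, and distant parts of a structure grow at unrelated speeds. Winfree's abstract Tile Assembly Model [15] shows that such a process can nevertheless compute, and can build large shapes from few tile types [14]. Most constructions cope with the lack of control by being directed: each location receives the same tile type in every order of growth. This is more than a designer needs. It is enough that the *product* is always the same, whether the product is the set of occupied locations (a shape) or the set of locations holding marked tiles (a pattern).

It is therefore a basic question whether races between tiles ever help to make a unique product. Bryans, Chiniforooshan, Doty, Kari and Seki [2] found an infinite planar shape that self-assembles, but not in a directed system. Their races are between falling lines and single protruding tiles. Deleting those tiles changes the shape by distance one and removes the races. They asked whether an analogous *pattern* exists, in which case the directed system would be free to use extra space. Doty, Patitz and Summers [5] had earlier remarked that they knew of no such pattern.

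A second line of work approached nondeterminism through simulation. The aTAM has an intrinsically universal tile set [4], but Hendricks, Patitz and Rogers [7] proved that no planar universal simulator stays directed on all directed systems. Hader, Koch, Patitz and Sharp [6] then built a 3D universal simulator that does, and so traced that need for nondeterminism to planarity. Their theorem takes a system that is already directed. It leaves open whether a third dimension and a scale factor can remove the nondeterminism from a system that has it.

### 1.1 Our results

We settle this question for patterns and for shapes, with and without scaling, in all dimensions $d\ge3$. We also settle the question of [2] on infinite patterns in the plane. The table records whether nondeterminism is ever needed to make a unique product.

| | Patterns, exact | Patterns, up to scale | Shapes, exact | Shapes, up to scale |
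|---|---|---|---|---|
| 2D | needed (Thm. 1) | open | needed [2] | open |
| 3D and higher | needed (Thm. 1) | never needed (Thm. 2) | needed (Thm. 1) | needed (Thm. 3) |

The negative results put no condition on how the directed system grows. They concern its terminal assembly alone. Our main result is Theorem 3, whose obstruction is informational. Two parts of an assembly can use a race to agree on one of many messages to exchange. A directed system must in effect leave room for all of them, and no constant scale factor provides that room.

We work in the standard model, without diffusion restrictions. We do not address the finite, tile complexity version of the question in [2].

### 1.2 Origins of the techniques

Infinitely many computations running side by side come from Lathrop, Lutz, Patitz and Summers [11], and are also used in [2]. Bottlenecks that hide information from a simulator appear in [7]. Our pasting argument adapts the Window Movie Lemma [12] and the fooling set argument for equality [10].

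Our latches play the part of the points of competition of [4], and reading information through blocked growth goes back at least to [3]. Machines with boundedly many visits per cell go back to Hennie [8]. The self-avoiding machines studied in [13] are a related model of sequential growth. Terminal shapes are compared up to scale in [1] as well, there between synchronous and asynchronous assembly.

## 2 Preliminaries

### 2.1 The abstract Tile Assembly Model

A $d$-dimensional *tile type* is a unit cube with a *glue* on each face. A glue has a label and a nonnegative integer strength, and equal glues on abutting faces bond with that strength. An *assembly* is a connected placement of tiles in $\mathbb Z^d$.

A *system* $\mathcal T=(T,\sigma,\tau)$ consists of a finite tile set, a finite $\tau$-stable seed assembly, and a temperature $\tau\ge1$. It is *singly seeded* if $\sigma$ is one tile. A tile may attach at an empty location if its bonds there have total strength at least $\tau$. Such locations form the *frontier*.

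An assembly is *producible* if it is the limit of an *assembly sequence*, that is, a sequence of attachments starting from $\sigma$. A producible assembly with empty frontier is *terminal*. A system is *directed* if it has exactly one terminal assembly. We use the following standard facts (see [2]).

- Every finite assembly sequence has a computable *fair* continuation, in which each frontier location is eventually filled. Its limit is terminal.
- A system is directed if and only if no two producible assemblies hold different tile types at the same location. In that case every producible assembly is a subassembly of the terminal one.

### 2.2 Patterns, shapes and scaling

Distances are $\ell_\infty$ distances, and $mX=\{mx:x\in X\}$. Let $X\subseteq\mathbb Z^d$.

- A system *strictly self-assembles* $X$ if every terminal assembly has domain $X$.
- It *weakly self-assembles* $X$ if its tile types can be colored black and white so that, in every terminal assembly, the black tiles occupy exactly $X$.
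- A system of dimension $d'\ge d$ *coarsely self-assembles* $X$ if, for some integer $m\ge1$, the domain of every terminal assembly is at finite Hausdorff distance from $mX\times\{0\}^{d'-d}$.

The last notion includes strict self-assembly of any scaled copy of $X$. It also allows incomplete macrotiles and fuzz of any bounded radius.

## 3 Some Patterns Require Nondeterminism

This section outlines the proof of Theorem 1. The details are in Section 6.

**Theorem 1.** For every $d\ge2$ there is a set $X\subseteq\mathbb Z^d$ that is strictly (and hence weakly) self-assembled by a singly seeded temperature-2 system, but is not weakly self-assembled by any directed $d$-dimensional system.

The set $X$ has infinitely many shallow pits. Each is filled under the control of a computation that watches one candidate system. The candidate cannot use an unfilled pit cell as scaffolding. If it puts a white tile there, we fill the cell, and if it puts a black tile there, we never do.

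We fill some columns of the pit from the west, one at a time, and then fill the bottom row from the east. The candidate's eastern path cannot know where the columns end, so it must be able to run through their bottom cells. Directedness makes it use the same tile types as the columns did. A long row of tiles must then be able to grow westward but not eastward. This forces more distinct bond strengths below the temperature than there are.

## 4 Every 3D System Can Be Determinized at Constant Scale

This section outlines the proof of Theorem 2. The details are in Sections 7 and 8.

**Theorem 2.** For every $d\ge3$ there is a constant $m$ with the following property. For every $d$-dimensional system $\mathcal T$ there are

- a terminal assembly $\alpha$ of $\mathcal T$,
- a directed, singly seeded, temperature-2 system $\mathcal S$ with terminal assembly $\beta$, and
- a partial map $R$ from the tile types of $\mathcal S$ to those of $\mathcal T$,

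such that $R\circ\beta$ has domain $m\cdot\operatorname{dom}\alpha$ and $R(\beta(mv))=\alpha(v)$ for all $v\in\operatorname{dom}\alpha$. In particular, if $X$ weakly self-assembles, then $mX$ weakly self-assembles in a directed system.

A single walker performs all attachments of $\mathcal T$, so there are no races. Since space cannot be reused, it may visit each location only a bounded number of times. Depth-first search meets that bound, but it is unfair on infinite assemblies. The walker therefore opens the locations of $\mathbb Z^d$ one by one, and searches only among those already open.

The proof also gives a machine characterization of self-assembling patterns, and a statement for finite shapes.

**Corollary 1.** For $d\ge3$ and $X\subseteq\mathbb Z^d$, the following are equivalent.

1. For some $m$, the set $mX$ weakly self-assembles.
2. For some $m$, the set $mX$ weakly self-assembles in a directed, singly seeded, temperature-2 system.
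3. $X$ is the set of cells ever marked by a deterministic Turing machine that starts on a blank tape $\mathbb Z^d$ and visits each cell at most a constant number of times.

**Corollary 2.** Fix $d\ge3$. Suppose that a singly seeded system with $t$ tile types strictly self-assembles a finite shape $X\subseteq\mathbb Z^d$. Then a directed system with $\operatorname{poly}(t)$ tile types builds a shape within Hausdorff distance $h$ of $mX$, where $m$ and $h$ depend only on $d$.

## 5 A 3D Shape Requires Nondeterminism at Every Scale

This section outlines the proof of Theorem 3. The details are in Sections 7 and 9.

**Theorem 3.** There is a shape $X\subseteq\mathbb Z^3$ that is strictly self-assembled by a singly seeded temperature-2 system, but is not coarsely self-assembled by any directed system, of any dimension $d\ge3$ and any temperature. Moreover, every system that coarsely self-assembles $X$ has continuum many terminal assemblies.

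Consider two parties, each of which gradually computes a table with $r$ rows of $r$ bits. A row is ready when both have computed it. They are promised that the ready rows are either all equal or all unequal, and they must raise a flag in the second case. A race can pick one ready row, so $O(r)$ wires suffice. Without a race, the exchanges for all rows that might have been ready first must coexist in one terminal assembly. This amounts to comparing $r^2$ bits, which $O(r)$ wires cannot do.

The shape $X$ has a module for every pair of programs and every size. The main difficulty is that the rest of a candidate assembly knows both programs and can send advice into the module. Each module therefore touches the rest of $X$ at only five points, and plays many rounds. A finite injury argument finds a round in which no new advice arrives. Ramsey's theorem then provides two modules that can be pasted into a contradiction.

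## 6 Technical Details for Some Patterns Require Nondeterminism

### 6.1 The system

We first take $d=2$. For $i\ge1$ put $k_i=i+2$, $p_i=4^{i+1}$ and $q_i=2p_i$.

A zig-zag counter grows westward in the half-plane $y\le-1$. Along its top row it lays out, in this order, the base of tower 1, the floor of channel 1, the base of tower 2, and so on. Base $i$ has width $2i+3$ and floor $i$ has width $k_i$.

Tower $i$ grows upward from row $0$ in zig-zag fashion. Its west edge steps one cell east every $q_i$ rows, and its east edge does so every $p_i$ rows. A binary counter, which fits in the base width, times these steps. The width of the tower tends to infinity. It can therefore also run a Turing machine on input $i$, pausing whenever the machine lacks room. These are standard constructions [11, 14].

Fix channel $i$, and write $k=k_i$ and $q=q_i$. Number its columns $1,\dots,k$, so that tower $i+1$ is to the west and tower $i$ is to the east. The *pit* is $\{1,\dots,k\}\times\{0,1\}$, and its cells in row $0$ are the *bottom cells*. Two kinds of paths can enter the channel. Both attach using input glues that are covered on attachment, so neither can grow backward.

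**Coats.** Tower $i+1$ may release up to $k-1$ coats, each of which thickens its east side by one cell all the way down. The last tile of each row exposes a strength-1 east glue. This glue is *corner* if the row overhangs the one below because of a regular step, and *side* otherwise.

To release a coat, the tower makes one extra eastward step, in a row without a regular step. The new tile exposes a strength-1 coat glue to the south. The coat descends by cooperation between coat glues and east glues.

- Beside a *side* glue it places one tile, which exposes *side* to the east and the coat glue to the south.
- Beside a *corner* tile at $(b,y)$ it places $(b+1,y)$ and then, by strength-2 glues, $(b+1,y-1)$ and $(b,y-1)$. These three tiles expose *side*, *corner* and the coat glue, respectively.

A coat thus leaves a boundary of the same kind, with each corner it passes one row lower. In the pit, coat $t$ heads for $(t,1)$ and then $(t,0)$.

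**The runner.** Tower $i$ may release one runner, a path that descends its west side by cooperation. The tower marks the rows in which its west edge steps, and there the runner takes one extra step west. The runner reaches $(k,1)$ and $(k,0)$. It then moves west along row $0$, cooperating with the floor, until it is blocked.

In row $y\ge1$, coats stay in $x\le k-1+\lfloor (y+k-1)/(2q)\rfloor$ and the runner stays in $x\ge k+\lfloor (y-1)/q\rfloor$. Since $k\le q$, these ranges are disjoint. The only races are therefore for bottom cells.

A coat tile in a bottom cell has no empty bottom cell to its west. So if the runner is released, the whole bottom row is filled, whichever paths win. The system therefore strictly self-assembles a set $X$. Within the pit, coat $t$ contributes column $t$ to $X$, and the runner contributes $(k,1)$ and the bottom row. We call these cells *promised* once the release has been ordered.

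For $d>2$, use the same construction in a coordinate plane. In addition, each floor tile grows a two-tile hook in each of the $2(d-2)$ new directions, ending beside the bottom cell above it. In every dimension, the *lining* is the set of neighbors of bottom cells that lie outside the pit. The lining is contained in $X$.

### 6.2 The strategy

Enumerate all systems $\mathcal S=(S,\sigma,\tau)$, together with black and white colorings of $S$, so that each occurs infinitely often. Both towers beside channel $i$ run the following strategy against the $i$th entry, and each carries out the releases that concern it.

If $k<(|S|+1)(\tau+3)$, do nothing. Otherwise, simulate a fair assembly sequence of $\mathcal S$ forever, and call it the *reference run*. A *foul* is a tile of this run in a pit cell that is not yet promised. At the first foul, release all remaining coats and the runner if the tile is white, and release nothing further if it is black. As long as there is no foul, proceed as follows.

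1. Wait until the lining is tiled and no bottom cell is in the frontier.
2. For each $s\in S$, compute its *chain*. Start with the lining and with $s$ at $(k,0)$. For $x=k-1,\dots,1$, add at $(x,0)$ the least tile type that can attach, stopping if there is none. Let $\operatorname{end}(s)$ be the last column filled. Choose $j$ so that $[j-\tau,j+2]\subseteq[1,k]$ contains no value $\operatorname{end}(s)$. The bound on $k$ makes this possible.
3. For $t=1,\dots,j$, release coat $t$. Then wait until column $t$ is tiled and no bottom cell is in the frontier.
4. Release the runner.

### 6.3 Proof of Theorem 1

Suppose that a directed system $\mathcal S$, with terminal assembly $\beta$, weakly self-assembles $X$. Take a sufficiently wide channel assigned to it. A foul would give a white tile in $X$ or a black tile outside $X$, so there is none.

Every wait ends. Indeed, the lining and the promised cells belong to $X$ and are eventually tiled. An unpromised frontier cell in the pit would, by fairness, cause a foul during the wait.

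We next determine the order in which the reference run fills the pit. When coat $t$ is released, no bottom cell is in the frontier and the lining is complete. So $(t,1)$ is filled before $(t,0)$.

The same reasoning applies after the runner is released. The cells $(x,1)$ with $j<x<k$ stay empty forever, and a bottom cell can enter the frontier only by gaining a neighbor. The remaining cells are therefore filled in the order
$$(k,1),\ (k,0),\ (k-1,0),\ \dots,\ (j+1,0).$$
In particular, for $j+2\le x<k$, the tile $\beta(x,0)$ attaches using only the lining and its east neighbor.

Stop the reference run just after $(k,0)$ is filled, and delete the attachments at $(1,0),\dots,(j,0)$. No remaining tile had a deleted tile as a neighbor when it attached, so the result is still an assembly sequence. It can be extended by the chain of $s=\beta(k,0)$. Since $\mathcal S$ is directed, this chain agrees with $\beta$. By the previous paragraph it reaches column $j+2$. The choice of $j$ now gives $\operatorname{end}(s)<j-\tau$.

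Let $g_x$ be the strength of the bond in $\beta$ between $(x,0)$ and $(x+1,0)$. Let $w_x$ be the total strength between $(x,0)$ and the lining. For $j-\tau<x\le j+1$ we have
$$g_{x-1}+w_x<\tau\le g_x+w_x .$$
The right inequality holds because the chain fills $(x,0)$. The left one holds because $(x,0)$ was not in the frontier when the wait for column $x-1$ ended. Hence
$$0\le g_{j-\tau}<g_{j-\tau+1}<\dots<g_j<\tau .$$
These are $\tau+1$ distinct integers in $[0,\tau)$, a contradiction. ∎

## 7 Design of the 3D Constructions

Both remaining constructions are written in a small programming model. This section defines it and compiles it into tiles. Throughout, $d\ge3$.

### 7.1 Crews

A *crew* has finitely many roles, states, symbols and latch names. Each *site* $v\in\mathbb Z^d$ has a blank tape cell for each role and an empty *latch* of each name. A *walker* has a role, a state and a site. Initially there is one walker, at the origin.

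In a *visit* to a site, a walker reads the tape cell of its role and then, following a deterministic program, does three things.

1. It may *offer* a symbol to one latch at the site.
2. It may *wait* until one latch at the site is full, and read it.
3. It rewrites its tape cell and changes state. It may *launch* a new walker at the site. It then halts, stays, or moves to a neighboring site.

A latch that has received offers eventually fills with one of the offered symbols, and never changes afterward. An *execution* is any fair interleaving of these actions. The crew is *$K$-bounded* if, in every execution, each site is visited by at most one walker of each role, and at most $K$ times by that walker.

The *outline* of an execution lists the route of each walker. For each visit it also lists the latch offered to, the role launched, and the latch at which the visit waits forever, where these exist. It does not record states, symbols, or waits that end.

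**Lemma 1 (Compilation).** For every $K$-bounded crew there are an integer $m$ and a singly seeded temperature-2 system $\mathcal S$ such that each terminal assembly $\beta$ corresponds to an execution, and the following hold.

- (a) The outline determines $\operatorname{dom}\beta$. This domain is within bounded Hausdorff distance of $mV$, where $V$ is the set of visited sites.
- (b) Fix one latch name. Tiles from a designated set of types occur exactly at those $mv$ for which this latch at $v$ fills, and they record its symbol.
- (c) If the crew launches no walker and makes at most one offer to each latch, then $\mathcal S$ is directed.

The scale $m$ and the distance bound depend only on $d$, $K$ and the numbers of roles and latch names. With those fixed, the number of tile types is polynomial in the numbers of states and symbols.

### 7.2 From networks to tiles

We pass through an intermediate model. A *network* has the same finite set of *ports* at every site. Each port has at most two *inputs*, which are ports at the same or an adjacent site. A port is filled at most once, with a symbol from a finite alphabet.

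A *unary rule* fills a port when one specified input holds a specified symbol. A *binary rule* does so when both inputs hold specified symbols. Inputs and rules are invariant under translation. We require that no symbol, at a given input of a port, occurs in both a unary and a binary rule. Initially one port is full.

Represent each port by a point, its *hub*. From the hub draw a polygonal tree, of degree at most three, to the hubs of the ports that read it. Do this periodically. Since $d\ge3$, a small periodic perturbation makes the trees disjoint except at hubs. For a sufficiently large $m$, they can be replaced by disjoint lattice trees, periodic under $m\mathbb Z^d$, which meet each hub on separate faces. This $m$ depends only on the ports and their inputs. By translating, we put the hubs of one chosen port at $m\mathbb Z^d$.

Glue labels are pairs (lattice edge modulo $m$, symbol). The tile types are as follows.

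- For each tree cell modulo $m$ and each symbol, one type copies the symbol along the tree. Its glues have strength 2, except on an edge entering a hub. There the strength is 2 if the symbol occurs in a unary rule for that input, and 1 otherwise.
- For each rule, one hub type has glues on the inputs used by the rule, and a strength-2 glue carrying the result into the tree.
- The seed is a hub tile for the initial port, with only an output glue.

All other glues are null. By induction, a tile attaches only through all of its input glues, so only output glues are ever exposed. It follows that an assembly sequence fills hubs according to the rules of the network.

In a terminal assembly every filled hub has its whole tree, so no rule applies at an empty port. The domain is the union of the hubs and trees of the filled ports. Finally, if each port is filled by the same rule in all runs that fill it, then no two producible assemblies conflict, and the system is directed.

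### 7.3 Proof of Lemma 1

For each role, a site $v$ has a finite set of *doors*. One is for a newly launched walker. The others are the pairs $(\delta,k)$, where $\delta$ is zero or a unit vector and $k\le K$. Door $(\delta,k)$ is for a walker arriving from its $k$th visit to $v-\delta$. By $K$-boundedness, each door is used at most once.

Each door $g$ has a chain of ports. Each port of the chain reads its predecessor and passes on the data of the visit.

1. The *entry* port receives the walker's state.
2. For every other door $g'$ of the same role and site, there is a *register* port $Q(g',g)$ outside the chain. Its inputs are the exit port of $g'$ (item 5) and the entry port of $g$. Its unary rules copy the former, or write $\bot$ in response to the latter. The chain reads these registers in turn by binary rules, and retains the record with the largest visit number. This gives the current tape symbol and visit number.
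3. A *request* port states the offer, or that there is none.
4. For each latch name there is a port whose second input is that latch. It uses a binary rule if the visit waits for this latch, and a unary rule otherwise.
5. The *exit* port records the visit number, the new tape symbol and state, the move and the launch.
6. The chain reads all registers $Q(g,g')$ by binary rules, ignoring their contents, and ends in a *final* port.

A *merge* is a path of ports, each of which reads its predecessor and one sender. By unary rules, each port copies its predecessor, or takes from its sender a message addressed to this merge. A latch is the last port of a merge whose senders are the request ports at its site. An entry port is the last port of a merge whose senders are the final ports that could lead to its door. All these rules meet the requirement on unary and binary rules.

Suppose that a visit enters by door $g$. Every earlier visit of this role to the site, through a door $g'$, has completed item 6. So $Q(g',g)$ already holds its record. For a door $g'$ not yet used, the exit port stays empty during the present visit, so $Q(g',g)$ receives $\bot$. The tape is therefore read correctly. By induction the network performs the actions of the crew, and a terminal assembly gives a fair execution.

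A completed visit fills its whole chain and all registers involving its door, whatever it reads and whether or not it waits. A visit that waits forever fills a set of ports determined by its door and that latch. A merge is filled from its first active sender onward. The outline thus determines the set of filled ports, and all of these are at or next to visited sites. This proves (a). For (b), put the hubs of the chosen latch at $m\mathbb Z^d$.

Under the hypothesis of (c), the sequence of visits is fixed. Each merge has at most one active sender, and the rule filling each register is fixed by the order of visits. Hence each port is always filled by the same rule, which proves (c).

Every port symbol is a tuple of boundedly many states and symbols of the crew. This gives the bound on tile types. ∎

## 8 Technical Details for Determinization at Constant Scale

### 8.1 The walker

Let $\mathcal T=(T,\sigma,\tau)$ be given. Choose $n_0$ such that $\sigma$ lies in the cube $[-n_0,n_0]^d$. Extend $\sigma$ by attachments inside this cube for as long as possible, obtaining $\sigma'$. *Shell $n$* is the set of sites of norm $n$. It is connected in the grid.

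The crew has one walker and one latch name. A tape cell records whether its site is *open*, the parity of its shell, and at most one tile of $T$. To *place* a tile is to record it and offer it to the latch. The walker calls $\mathrm{Open}(n,0,\dots,0)$ for $n=0,1,2,\dots$, using two procedures.

**Try$(v)$.** If $v$ is open and empty, and some tile type can attach at $v$ to the recorded tiles, then place the least such type and call Try$(w)$ for each neighbor $w$ of $v$.

**Open$(v)$.** Mark $v$ open, with the parity of the current shell $n$. If $n\le n_0$, place $\sigma'(v)$ if it is defined. If $n>n_0$, call Try$(v)$. Then consider each neighbor $w$ in turn, and call Open$(w)$ if $w$ is in shell $n$ and is not yet open.

### 8.2 Proof of Theorem 2

We first check that the walker has finitely many states and is bounded. While $n\le n_0$, it keeps its coordinates in its state. Afterward it needs only the parity of $n$. Indeed, an unopened site lies in shell $n$ exactly when some open site at distance 1 from it has the opposite parity.

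Open is called once at each site. Try passes its test at most once at each site, so it is called there at most $2d+1$ times. A call that fails the test returns immediately. Each site therefore holds at most one suspended call of each procedure. The return direction and loop index of that call fit in its tape cell.

Apart from its recursive calls, each call makes boundedly many visits, all within distance 2 of its site. So the crew is $K$-bounded for some $K$ depending only on $d$.

Only finitely many sites are open at any time. Hence every call returns, and every site is eventually opened. After shell $n_0$, the recorded tiles follow an assembly sequence from $\sigma'$. Let $\alpha$ be its limit.

Suppose that $v$ is in the frontier of $\alpha$. Consider the last of the following events: the opening of $v$, and the placements at neighbors of $v$. If it occurs while $n\le n_0$, then $v$ is a frontier location of $\sigma'$ inside the cube, which is impossible. Otherwise it is followed by a call Try$(v)$. That call finds $v$ open with all its final neighbors, and fills it, which is also impossible. Thus $\alpha$ is terminal, and parts (b) and (c) of Lemma 1 give the theorem. ∎

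### 8.3 Proofs of the corollaries

*Proof of Corollary 1.* Clearly (2) implies (1). Given (1), the walker above marks $mX$, by marking the sites where it places black tiles. Treating each block of $m^d$ cells as a single cell gives (3). Given (3), let the machine make an offer when it first marks a cell, and apply Lemma 1 to obtain (2). ∎

*Proof of Corollary 2.* Regard all sites as open. Start at the seed, place it, and call Try on its neighbors. Every producible assembly lies within $X$, so the search ends. As above, it ends in a terminal assembly. The walker visits all of $X$ and stays within distance 2 of it. Now apply Lemma 1. ∎

## 9 Technical Details for a 3D Shape Requires Nondeterminism at Every Scale

We use three classical results.

- **Ramsey's theorem.** For all $r,c$ there is an $H$ such that every $c$-coloring of the $r$-subsets of $\{1,\dots,H\}$ is constant on the $r$-subsets of some set of size $2r$.
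- **The Kővári–Sós–Turán theorem [9].** For all $k'$ and $\varepsilon>0$, and all large $k$, every bipartite graph with two parts of size $k$ and at least $\varepsilon k^2$ edges contains $K_{k',k'}$.
- **Kleene's recursion theorem.** A program may be given its own index. With the injective $s$-$m$-$n$ theorem, this lets one algorithm know any prescribed finite number of distinct indices, and enumerate exactly the graphs of the partial functions with those indices.

### 9.1 Modules

Let $\varphi_0,\varphi_1,\dots$ be a standard numbering of the partial computable functions from integers to binary strings. There is a *module* for every triple $(n,e,f)$ with $n\ge1$ and $e,f\ge0$. Put $r=n^2$. The module has rows $1,\dots,n^3$, grouped into $n$ *rounds*. Row $i$ of round $\rho$ is row $(\rho-1)r+i$.

The *word* of an index $e$ in row $y$ is $\varphi_e(y)$, provided that this is defined and has length $r$. A row is *ready* if both $e$ and $f$ have words there. A ready row is *equal* or *unequal* according to whether the two words agree. The module is *spoiled* if some round has both an equal row and an unequal row.

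Flag $\rho$ is *raised* if round $\rho$ has an unequal row, or if it has a ready row and the module is spoiled.

### 9.2 The crew

A walker can keep a Turing machine tape on a segment parallel to the $x$-axis. With boundedly many visits per site, it can copy the segment to an adjacent parallel line and apply one machine step on the way. Repeating this in the $z$ direction, it runs any computation inside a plane of constant $y$. If the computation halts, it copies the result back to the starting line. We call this an *excursion*. An excursion can be confined to a half-line of $x$ values.

A walker *publishes* a line by offering its symbols to latches at the same sites, where other walkers wait for them. Different uses of latches below have different names.

**Planter.** The planter carries a tape in the $+y$ direction in a horizontal plane, and makes its excursions downward. It enumerates the modules. Each module has its own coordinates $(x,y,z)$, with origin at the global position $(0,y_0,n)$ for some $y_0$. In these coordinates the planter's plane is $z=-n$. The planter chooses the values $y_0$ so that the ranges $-n\le y\le n^3+n$ of different modules are disjoint.

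For module $(n,e,f)$ it draws five triangles $\{(x_i+j,0,-t):0\le j\le t\le n\}$, where
$$x_1=-2n-2^n3^e,\quad x_2=-2n,\quad x_3=0,\quad x_4=2n,\quad x_5=2n+2^n3^f .$$
At each *apex* $(x_i,0,0)$ it offers a marker to a latch and waits for the latch to fill. It draws the middle triangle last and launches the builder at its apex. Back in its own plane, it publishes $(n,e,f)$, launches the referee, and moves on.

**Builder.** The builder finds the markers along the line $y=z=0$, by offering a blank to each marker latch and then reading it. The two outer gaps encode $(n,e)$ and $(n,f)$. It copies this line through the rows $y=1,\dots,n^3$ of the plane $z=0$.

In each row it makes upward excursions in $x\le-2n$ and in $x\ge2n$. These update the row number, mark the sites $x=\pm(2n+r)$, and detect the ends of the rounds and of the module. It publishes the row and launches that row's walkers at $(0,y,0)$.

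**Sources.** Each row $y$ has a left source and a right source. The left source computes $\varphi_e(y)$ by an upward excursion in $x\le-2n$. If it obtains a word, it publishes the word at $x=-2n-1,\dots,-2n-r$. It then makes an offer to a *ready* latch at $(0,y,0)$.

The right source computes and publishes the word of $f$ in the same way, in $x\ge2n$. It then waits for the ready latch, and offers *win* to the *bus* latch at $(0,y,0)$.

**Relays.** Each row other than the first of its round has a relay. It waits for the bus latch of its row and then offers *pass* to the bus latch of the preceding row. Relays in even and odd rows have different roles.

**Judges.** Each round has a judge, which first waits for the bus latch in the round's first row. It then sweeps the part $|x|\le2n+r$ of the round's rows, in increasing order. At the start of each row it reads the bus latch, until it has seen *win*. In the winning row it reads the two published words, and it copies them along through the later rows. It then sweeps back to the first row, comparing one pair of bits in each row.

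Both sweeps follow a fixed route, with idle copying moves where nothing needs to be copied. At the end the judge is at $x=0$ in the first row. If the words were equal, it waits there for a *kill* latch. If they were unequal, it makes the same visit without waiting. It then walks upward forever.

**Referee.** The referee makes a downward excursion from the planter's plane, in $y=0$, searching for evidence that the module is spoiled. If it finds any, it returns and climbs the middle triangle. It then walks along $x=z=0$ to row $n^3$, making an offer to every kill latch.

**Lemma 2 (The shape).** This crew is bounded, and all its executions have the same outline. Let $V$ be the set of visited sites. In the coordinates of a module, every site of $V$ with $-n\le y\le n^3+n$ and $z>-n$ satisfies $0\le y\le n^3$ and lies in one of the following:

1. one of the five triangles;
2. the plane $z=0$;
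3. the region $z\ge0$, $|x|\ge2n$;
4. the ray $\{(0,(\rho-1)r+1,z):z\ge0\}$ of a raised flag $\rho$.

The ray of every raised flag is contained in $V$.

*Proof.* Walkers of the same role use disjoint sites, and each makes boundedly many passes along any line. So the crew is bounded.

The only latches whose contents depend on timing are the bus latches, and only judges use those contents. The bus latch of a row fills exactly when that row or a later row of its round is ready. If it holds *pass*, the next bus latch is already full. So a judge starts exactly when its round has a ready row. It then finds a ready row holding *win*, and all waits during its sweeps end.

If the module is not spoiled, all ready rows of the round give the same verdict. If it is spoiled, the kill latch fills and the judge goes upward whatever its verdict. In both cases the judge goes upward exactly when its flag is raised. The outline is therefore independent of timing. The list of sites follows from the routes described above. ∎

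By Lemma 1(a), the compiled system strictly self-assembles a shape $X$ at finite Hausdorff distance from a dilation of $V$. This is the shape of Theorem 3.

### 9.3 Borders and movies

Suppose, for contradiction, that a directed system $\mathcal S$ of dimension $d\ge3$ coarsely self-assembles $X$. Let $\beta$ be its terminal assembly. There are then positive integers $m,h$ such that, for
$$\pi(p)=(\lfloor p_1/m\rfloor,\lfloor p_2/m\rfloor,\lfloor p_3/m\rfloor),$$
the sets $\pi(\operatorname{dom}\beta)$ and $V$ are within Hausdorff distance $h$. We may also assume that all coordinates of tiles beyond the third are at most $h$ in absolute value.

We consider only modules with $n>10h+10$, and with $n$ so large that the seed of $\mathcal S$ lies well below the region defined next. In module coordinates, let
$$M=\{p:\ \pi(p)\text{ satisfies } -h-2\le y\le n^3+h+2 \text{ and } z\ge-h-2\}.$$
Split $\mathbb Z^d$ into three *zones*:

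- the *left zone*, the part of $M$ where $\pi(p)$ has $x<-n$;
- the *right zone*, the rest of $M$;
- the *outside*, the complement of $M$.

The *outer border* consists of both endpoints of every lattice edge between $M$ and the outside. The *inner border* consists of both endpoints of every edge between the left and right zones.

**Lemma 3 (Narrow borders).** If a tile of $\beta$ lies at a location $p$ on the outer border, then $\pi(p)$ is within $3h+3$ of an apex. If it lies on the inner border, then $\pi(p)$ has $|z|\le h$.

*Proof.* Take $v\in V$ within $h$ of $\pi(p)$. Lemma 2 applies to $v$.

Suppose that $p$ is on the outer border. Since $v$ has $0\le y\le n^3$, the location $p$ is not on one of the two faces of constant $y$. So it is on the bottom face, and $v$ has $-2h-3\le z\le-2$. Thus $v$ is in a triangle, within $2h+3$ of its apex.

Suppose that $p$ is on the inner border. Then $v$ has $|x+n|\le h+1$ and $z\ge-2h-2$. This excludes cases 1, 3 and 4 of Lemma 2, so $v$ has $z=0$. ∎

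The *outer movie* of a finite assembly sequence at a module lists its attachments on the outer border, in order. Each entry gives the tile type, the number $i$ of the nearby apex, and the offset from $m(x_i,0,0)$. The *full movie* lists the attachments on both borders in order, with inner locations given relative to the module's origin. Let $\operatorname{Out}(e,f)$ be the set of outer movies of all finite assembly sequences at module $(n,e,f)$.

By Lemma 3, outer movies range over a set of size $C$, where $C$ is independent of $n$, $e$ and $f$. A full movie involves $O(n^3)$ possible locations, each at most once. For a given $n$, full movies therefore range over a set of size $D=2^{O(n^3\log n)}$. Fix $n$ from now on so that
$$n>C\qquad\text{and}\qquad D<2^{n^4}=2^{r^2},$$
and write $(e,f)$ for module $(n,e,f)$.

For each module, choose a finite assembly sequence that places all tiles of $\beta$ on its borders. Call its full movie the *signature* of the module. Extending this sequence does not change its full movie.

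A tile at $p$ *shows flag $\rho$* if $\pi(p)$ is within $h$ of $(0,(\rho-1)r+1,n)$. Such a tile is in the right zone. By Lemma 2, that point belongs to $V$ if the flag is raised, and is otherwise at distance at least $n$ from $V$. So $\beta$ shows a flag exactly when the flag is raised.

### 9.4 Pasting

**Lemma 4 (Pasting).** Suppose that $(e,f)$ and $(e',f')$ have the same signature, and that its outer part $\mu$ belongs to $\operatorname{Out}(e,f')$. Suppose also that some finite assembly sequence $s^*$ shows flag $\rho$ of $(e,f')$, and that its outer movie at $(e,f')$ belongs to $\operatorname{Out}(e,f)$. Then flag $\rho$ of $(e',f')$ is raised.

*Proof.* Identify the three modules by translation. The first two apexes of $(e,f')$ are positioned as in $(e,f)$, and they lie deep on the left. Its last three are positioned as in $(e',f')$, and they lie deep on the right. Let $\gamma$ be the configuration at $(e,f')$ consisting of

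- the tiles of $\beta$ in the left zone of $(e,f)$,
- the tiles of $\beta$ in the right zone of $(e',f')$, and
- the outside tiles listed in $\mu$.

*Step 1: $\gamma$ is contained in $\beta$.* Let $s$ and $s'$ be any finite extensions of the sequences defining the two signatures. Let $s''$ have outer movie $\mu$ at $(e,f')$. Take the left zone attachments of $s$, the right zone attachments of $s'$, and the outside attachments of $s''$.

Interleave these three lists at $(e,f')$ by going through the common signature in order. Before each entry, perform the pending non-border attachments of that entry's zone. At the end, perform all remaining attachments.

Each zone keeps its own order. A neighbor in another zone is on a border, so it was an earlier movie entry and has already been placed. Every attachment therefore has the neighbors it originally used, and the result is an assembly sequence. Any given tile of $\gamma$ occurs in it for suitable $s$ and $s'$. Since $\mathcal S$ is directed, $\gamma$ is contained in $\beta$.

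*Step 2: every tile that $s^*$ places in $M$ at $(e,f')$ belongs to $\gamma$.* First consider a tile that $s^*$ places on the outside part of the outer border. It occurs in a movie of $\operatorname{Out}(e,f)$, and hence in $\beta$ at $(e,f)$. So it is listed in $\mu$ and belongs to $\gamma$.

Now suppose that the claim fails, and take the first offending attachment in $M$, of a tile $t$ at $p$. Both $\gamma$ and the result of $s^*$ are contained in $\beta$, so $p$ is empty in $\gamma$. All neighbors used by this attachment belong to $\gamma$.

Suppose that $p$ is in the left zone. Then the corresponding location of $(e,f)$ is empty in $\beta$. All the neighbors used by $t$ are present around it. For neighbors in the left zone this is the definition of $\gamma$, and the others are listed in the common signature. So $t$ can attach to $\beta$, contradicting terminality. If $p$ is in the right zone, the same argument applies at $(e',f')$.

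By Step 2, the tile of $s^*$ that shows flag $\rho$ belongs to the right zone part of $\gamma$. Thus $\beta$ shows flag $\rho$ of $(e',f')$. ∎

### 9.5 Finding a round without advice

A *table* is a tuple $a=(a_1,\dots,a_r)$ of $r$-bit words. There are $2^{r^2}>D$ tables. Let $H$ be given by Ramsey's theorem for $r$-subsets and $D\cdot4^{r^2}$ colors.

A *plan* is a pair $(a,u)$, where $a$ is a table and $u=\{u_1<\dots<u_r\}\subseteq\{1,\dots,H\}$. Let $P$ be the number of plans.

Put $k_{n+1}=1$. For $\rho=n,\dots,1$, use the Kővári–Sós–Turán theorem to choose a multiple $k_\rho$ of $P$ with the following property:

> $(*)$ Every bipartite graph with two parts of size $k_\rho$ and at least $(k_\rho/P)^2/(HC)$ edges contains $K_{k_{\rho+1},k_{\rho+1}}$.

By the recursion theorem, the following algorithm knows two disjoint sets of $k_1$ indices and defines all of their words. It also enumerates the finite assembly sequences of $\mathcal S$. An outer movie has been *seen* at a module if some sequence enumerated so far has that outer movie there.

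At the start of round $\rho$, the algorithm has sets $E$ and $F$ of $k_\rho$ indices each, and a set $\Omega$ of $\rho-1$ outer movies. It maintains three conditions:

- every member of $\Omega$ has been seen at every module of $E\times F$;
- no module of $E\times F$ is spoiled by the words defined so far;
- no word in round $\rho$ or later has been defined.

It begins with $\rho=1$ and $\Omega=\varnothing$. In round $\rho$, it assigns each plan to $k_\rho/P$ indices of $E$ and to $k_\rho/P$ indices of $F$. For $j=1,\dots,H$, *step $j$* consists of the following actions.

1. **Define.** If $e\in E$ has plan $(a,u)$ and $j=u_i$, give $e$ the word $a_i$ in row $i$ of round $\rho$. If $f\in F$ has plan $(a,u)$ and $j=u_{r+1-i}$, give $f$ the word $a_i$ in that row. Thus the two sides receive their rows in opposite orders.
2. **Wait.** Enumerate assembly sequences until flag $\rho$ has been shown at every module of $E\times F$ that has an unequal row in round $\rho$.
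3. **Check.** Look for a movie $\nu\notin\Omega$ and for sets $E'\subseteq E$ and $F'\subseteq F$ of size $k_{\rho+1}$, such that every module of $E'\times F'$ is unspoiled so far and $\nu$ has been seen at all of them. If these exist, abandon round $\rho$ and begin round $\rho+1$ with $E'$, $F'$ and $\Omega\cup\{\nu\}$.

After step $H$, the algorithm keeps enumerating and repeats the check after each new sequence. We count these checks as part of step $H$.

Every wait ends, because an unequal row raises its flag whatever happens later. A successful check preserves the three conditions. Since $|\Omega|\le C<n$, some round $\rho\le n$ is never abandoned. Fix this round, with its sets $E$, $F$ and $\Omega$.

Call a module of $E\times F$ *bad* if, at some check of this round, it is unspoiled so far and a movie outside $\Omega$ has been seen there.

**Lemma 5 (Representatives).** For each plan $(a,u)$ one can choose indices $e(a,u)\in E$ and $f(a,u)\in F$ having that plan, so that no module formed from two chosen indices is bad.

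*Proof.* Color each bad module by a pair $(j,\nu)$, consisting of a step and a movie that witness its badness. There are at most $HC$ colors.

No color class contains $K_{k_{\rho+1},k_{\rho+1}}$. Otherwise, if $j<H$, the check of step $j$ would have succeeded. If $j=H$, a sufficiently late check would have succeeded, since no words are defined after step $H$.

By $(*)$, there are fewer than $(k_\rho/P)^2$ bad modules. Choose the representatives independently and uniformly at random. A given module has both its indices chosen with probability $(P/k_\rho)^2$. The expected number of bad modules chosen is therefore less than 1. ∎

### 9.6 Proof of Theorem 3

Call the modules $(e(a,u),f(a,u))$ *diagonal*. All their rows in round $\rho$ are equal, and they have no words in later rounds. So they are never spoiled, and their flag $\rho$ is not raised. They are not bad, and the checks continue forever. Hence each diagonal module has $\operatorname{Out}=\Omega$.

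There are more tables than signatures. So for each $u$ there are tables $a\ne a'$ such that the diagonal modules of $(a,u)$ and $(a',u)$ have the same signature. Color $u$ by $a$, $a'$ and this signature. Ramsey's theorem gives numbers $w_1<\dots<w_{2r}$ all of whose $r$-subsets have the same color. Let $a$ and $a'$ be the tables of that color, and choose $i$ with $a_i\ne a'_i$. Put
$$u=\{w_{r-i+1},\dots,w_{2r-i}\},\qquad v=\{w_i,\dots,w_{i+r-1}\},$$
$$e=e(a,u),\quad f=f(a,u),\quad e'=e(a',v),\quad f'=f(a',v).$$
The diagonal modules $(e,f)$ and $(e',f')$ have the same signature. Its outer part belongs to $\operatorname{Out}(e,f)=\Omega\subseteq\operatorname{Out}(e,f')$.

Consider the module $(e,f')$ in step $w_r$. Exactly $i$ elements of $u$, and exactly $r+1-i$ elements of $v$, are at most $w_r$. So within round $\rho$, the index $e$ has words in rows $1,\dots,i$, and $f'$ has words in rows $i,\dots,r$. Row $i$ is the only ready row, and it is unequal.

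At the check of this step, the module is therefore unspoiled, and some enumerated sequence $s^*$ shows its flag $\rho$. Since the module is not bad, the outer movie of $s^*$ there belongs to $\Omega=\operatorname{Out}(e,f)$.

All hypotheses of Lemma 4 now hold, so flag $\rho$ of $(e',f')$ is raised. But $(e',f')$ is diagonal, and this is a contradiction. No directed system coarsely self-assembles $X$.

Finally, let $\mathcal S$ be any system that coarsely self-assembles $X$. Using any of its finite producible assemblies as a seed gives another such system, which cannot be directed. So every finite producible assembly of $\mathcal S$ has two finite extensions that conflict. Branch in this way repeatedly, inserting attachments between the branchings to keep each branch fair. This gives a distinct terminal assembly for each infinite binary sequence. ∎
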